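\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cosec}{\operatorname{cosec}}
\allowdisplaybreaks

\begin{document}
\title[The master identity for Lambert series]{A short proof of the master identity for certain Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dixit, Kesarwani and Kumar found an explicit transformation of $\sum_{n\ge1}\sigma_a(n)e^{-ny}$ for complex $a$ and $\re(y)>0$, known as the master identity. It is proved here in its full range from one application of the classical Poisson summation formula, to the function $|t|^{b+1}/(1+t^2)$, and the partial fraction expansion of the hyperbolic cotangent. The computation is made at the left edge of the half-plane of validity, where every sum and integral converges absolutely. Vorono\"{\i} summation, Bessel functions, Mellin transforms and asymptotic expansions of hypergeometric functions are not needed.
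\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The two-parameter Mittag-Leffler function is $E_{\alpha,\beta}(z):=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$ \cite[\S18.1]{htf}. We need only the combination
\begin{equation}\label{hdef}
h_b(z):=z^{-b}E_{2,1-b}(z^2)-\cosh z=\sum_{k=0}^{\infty}\frac{z^{2k-b}}{\Gamma(2k+1-b)}-\cosh z,
\end{equation}
which is holomorphic for $b\in\mathbb{C}$ and $\re(z)>0$. All powers in this paper take their principal values. If $b$ is a positive odd integer, then $h_b(z)=\sinh z-\cosh z=-e^{-z}$, so $h_b$ may be regarded as a deformation of the exponential function.

Let $\sigma_a(n):=\sum_{d\mid n}d^a$. Dixit, Kesarwani and Kumar \cite{dkk} discovered that this deformation, which they express through a generalized modified Bessel function ${}_\mu K_\nu(z,w)$, describes how the Lambert series
\begin{equation}\label{lambert}
\sum_{n=1}^{\infty}\sigma_a(n)e^{-ny}=\sum_{j=1}^{\infty}\frac{j^a}{e^{jy}-1}\qquad(a\in\mathbb{C},\ \re(y)>0)
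\end{equation}
behaves under $y\mapsto4\pi^2/y$. Their \emph{master identity} contains the transformation laws of the Eisenstein series and of the Dedekind eta function, Ramanujan's formula for the odd zeta values, and companions of these for even $a$.

The proof in \cite{dkk} starts from Guinand's form of the Vorono\"{\i} summation formula. It requires an integral of Koshliakov involving Bessel functions, evaluated by Parseval's formula and Slater's theorem. It then requires two further integrals, evaluated with a Gaussian damping factor and the asymptotics of ${}_1F_1$ and ${}_2F_2$, as well as the asymptotic expansion of ${}_1F_2$. Banerjee, Dixit and Gupta \cite{bdg} extended the identity to $\sum_{d^N\mid n}d^a$, again by Vorono\"{\i} summation, using Meijer $G$-functions. These are the only proofs for general $a$ that we know.

Our aim is to replace this machinery by one short lemma on $h_b$ and one Poisson summation. The master identity has an integer parameter $m\ge0$ and holds for $\re(a)>-2m-3$. The proofs just mentioned begin near $a=0$ and continue to the left. We begin instead on the interval
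\begin{equation}\label{interval}
-2m-3<a<-2m-2
\end{equation}
and continue to the right. On this interval the kernel in the identity is the Fourier transform of an elementary integrable function, and the zeta values arise as convergent Dirichlet series. The proof then amounts to interchanging two summations in an absolutely convergent double series.

\section{Main results}\label{mr}

Transformations of \eqref{lambert} for complex $a$ were known before \cite{dkk}, but with an integral left in them. Ramanujan's formula \cite[p.~416]{berndt} contains a principal value integral. That of Bettin and Conrey \cite{bc}, obtained by Mellin inversion, a shift of contour and two uses of the functional equation of $\zeta(s)$, contains a line integral. The following explicit formulas are Theorems 2.4 and 2.5 of \cite{dkk}. We prove both.

\begin{theorem}[Dixit, Kesarwani and Kumar]\label{main}
If $\re(a)>-1$ and $\re(y)>0$, then
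\begin{align}\label{maineq}
&\sum_{n=1}^\infty\sigma_a(n)e^{-ny}+\frac12\left(\left(\frac{2\pi}{y}\right)^{1+a}\cosec\left(\frac{\pi a}{2}\right)+1\right)\zeta(-a)-\frac{\zeta(1-a)}{y}\nonumber\\
&=\frac{2\pi}{y\sin\left(\frac{\pi a}{2}\right)}\sum_{n=1}^\infty\sigma_a(n)\left\{\frac{(2\pi n)^{-a}}{\Gamma(1-a)}\,{}_1F_2\left(1;\tfrac{1-a}{2},1-\tfrac a2;\tfrac{4\pi^4n^2}{y^2}\right)-\left(\frac{2\pi}{y}\right)^{a}\cosh\left(\frac{4\pi^2n}{y}\right)\right\}.
\end{align}
\end{theorem}

The second formula involves the following special cases of two functions defined in \cite{dkk}:
\begin{align*}
{}_{\frac12}K_{\frac a2}(z,0)&:=\frac{\pi2^{\frac{a-1}{2}}}{\sin\left(\frac{\pi a}{2}\right)}\left\{\frac{(z/2)^{-\frac a2}}{\Gamma\left(\frac{1-a}{2}\right)\Gamma\left(1-\frac a2\right)}\,{}_1F_2\left(1;\tfrac{1-a}{2},1-\tfrac a2;\tfrac{z^2}{4}\right)-\frac{(z/2)^{\frac a2}}{\sqrt\pi}\cosh z\right\},\\
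A_m\left(\tfrac12,\tfrac a2,0;z\right)&:=-\sum_{k=0}^m\frac{(z/2)^{-2k}}{\Gamma\left(-\frac{a+1}{2}-k\right)\Gamma\left(-\frac a2-k\right)}.
\end{align*}

\begin{theorem}[The master identity of Dixit, Kesarwani and Kumar]\label{master}
If $m\ge0$ is an integer, $\re(a)>-2m-3$ and $\re(y)>0$, then
\begin{align}\label{mastereq}
&\sum_{n=1}^\infty\sigma_a(n)e^{-ny}+\frac12\left(\left(\frac{2\pi}{y}\right)^{1+a}\cosec\left(\frac{\pi a}{2}\right)+1\right)\zeta(-a)-\frac{\zeta(1-a)}{y}\nonumber\\
&=\frac{2\sqrt{2\pi}}{y^{1+\frac a2}}\sum_{n=1}^\infty\frac{\sigma_a(n)}{n^{\frac a2}}\left\{{}_{\frac12}K_{\frac a2}\left(\frac{4\pi^2n}{y},0\right)-\frac{\pi2^{\frac32+a}}{\sin\left(\frac{\pi a}{2}\right)}\left(\frac{4\pi^2n}{y}\right)^{-\frac a2-2}A_m\left(\frac12,\frac a2,0;\frac{4\pi^2n}{y}\right)\right\}\nonumber\\
&\quad-\frac{y(2\pi)^{-a-3}}{\sin\left(\frac{\pi a}{2}\right)}\sum_{k=0}^m\frac{\zeta(a+2k+2)\zeta(2k+2)}{\Gamma(-a-1-2k)}\left(\frac{4\pi^2}{y}\right)^{-2k}.
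\end{align}
\end{theorem}

Both are identities between meromorphic functions of $a$. At an integer where individual terms are singular, one combines them and takes the limit, as is done in \cite{dkk}. The proof shows that this limit may be taken term by term in the infinite series.

\begin{remark}\label{dictionary}
The summands on the right-hand sides are values of $h_b$. Since $4^k\left(\frac{1-a}{2}\right)_k\left(1-\frac a2\right)_k=(1-a)_{2k}$, the definition \eqref{hdef} gives
\begin{equation*}
h_a(z)=\frac{z^{-a}}{\Gamma(1-a)}\,{}_1F_2\left(1;\tfrac{1-a}{2},1-\tfrac a2;\tfrac{z^2}{4}\right)-\cosh z,
\end{equation*}
and a shift of the index in \eqref{hdef} gives
\begin{equation}\label{shift}
h_{a+2m+2}(z)-h_a(z)=\sum_{k=0}^m\frac{z^{-a-2k-2}}{\Gamma(-a-1-2k)}.
\end{equation}
By the duplication formula $\Gamma(s)\Gamma(s+\frac12)=2^{1-2s}\sqrt\pi\,\Gamma(2s)$, we therefore have
\begin{equation*}
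{}_{\frac12}K_{\frac a2}(z,0)=\sqrt{\frac\pi2}\,\frac{z^{\frac a2}h_a(z)}{\sin\left(\frac{\pi a}{2}\right)},\qquad
A_m\left(\tfrac12,\tfrac a2,0;z\right)=-\frac{(z/2)^{a+2}}{\sqrt\pi}\bigl(h_{a+2m+2}(z)-h_a(z)\bigr).
\end{equation*}
Hence the second line of \eqref{mastereq} equals
\begin{equation}\label{Sdef}
S_m(a,y):=\left(\frac{2\pi}{y}\right)^{1+a}\sum_{n=1}^\infty\sigma_a(n)\,\frac{h_{a+2m+2}(4\pi^2n/y)}{\sin\left(\frac{\pi a}{2}\right)},
\end{equation}
and the right-hand side of \eqref{maineq} equals $S_{-1}(a,y)$.
\end{remark}

Direct proofs are known for special values of $a$, and several of our steps have precedents in them. The closest is the proof by Egger and Steiner \cite{es} of the case $a=0$, which goes back to Wigert \cite{wigert}. They use Poisson summation twice, once on the kernel itself, in a version that allows a logarithmic singularity. Dixit and Kumar \cite{dk} treat positive even $a$ by Lipschitz summation and Guinand's extension of Poisson's formula. Chavan \cite{chavan} proves Ramanujan's formula for the odd zeta values by rearranging the double series that comes from the partial fractions of $\coth$, and our treatment of the double series in \eqref{double} is of the same kind.

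The plan of summing a one-dimensional Poisson identity over a second variable to produce $\sigma_a(n)$ is the one by which Guinand \cite{guinand} derived the Ramanujan--Guinand formula from a formula of Watson. Kumar \cite{kumar} used Poisson summation to extend Watson's formula to ${}_\mu K_\nu(z,w)$, and \eqref{onedim} below is an identity of that type. What we add is the observation that on the interval \eqref{interval} these classical steps give the master identity for every $m$, with no regularization.

\section{Nuts and bolts}\label{nuts}

We quote four textbook results.

\emph{Poisson's summation formula} \cite[Ch.~VII, Corollary 2.6]{sw}. Let $f$ be continuous on $\mathbb{R}$, and put $\widehat f(z):=\int_{-\infty}^\infty f(t)e^{izt}\,dt$. If $f(t)$ and $\widehat f(t)$ are $O(|t|^{-1-\delta})$ as $|t|\to\infty$ for some $\delta>0$, then
\begin{equation}\label{poisson}
\sum_{\ell\in\mathbb{Z}}\widehat f\left(\frac{2\pi\ell}{\lambda}\right)=\lambda\sum_{j\in\mathbb{Z}}f(j\lambda)\qquad(\lambda>0).
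\end{equation}

\emph{The partial fraction expansion of $\coth(\pi v)$}, in the form
\begin{equation}\label{coth}
\frac v\pi\sum_{d=1}^\infty\frac{1}{d^2+v^2}=\frac{1}{e^{2\pi v}-1}+\frac12-\frac{1}{2\pi v}\qquad(v>0).
\end{equation}

\emph{Hankel's formula} \cite[\S12.22]{ww}. For $0<\theta<\frac\pi2$, let $W_\theta$ be the path that comes from infinity to $0$ along $\arg u=-\frac\pi2-\theta$ and returns to infinity along $\arg u=\frac\pi2+\theta$. Let $H_\theta$ be the same path with its part in $|u|<2$ replaced by the arc $|u|=2$, $|\arg u|\le\frac\pi2+\theta$. This is Hankel's loop with its arms opened, and
\begin{equation}\label{hankel}
\frac{1}{2\pi i}\int_{H_\theta}u^{-s}e^{zu}\,du=\frac{z^{s-1}}{\Gamma(s)}\qquad(z>0,\ s\in\mathbb{C}).
\end{equation}

\emph{The functional equation} \cite[Theorem 12.7]{apostol},
\begin{equation}\label{fe}
\zeta(1-s)=2(2\pi)^{-s}\cos\left(\frac{\pi s}{2}\right)\Gamma(s)\zeta(s).
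\end{equation}
It serves only to put a finite sum into the shape it has in \eqref{mastereq}.

\section{The kernel \texorpdfstring{$h_b(z)$}{h\_b(z)}}\label{kernel}

The next lemma contains all that we need about $h_b$. Its second part is tabulated in \cite[Formula 2.5.9.2]{pbm}, and Chorge, Dixit and Kumar \cite{cdk} use it to rewrite \eqref{maineq}, which they take as known. We derive both parts from a variant of the classical loop integral for the Mittag-Leffler function \cite[\S18.1]{htf}.

\begin{lemma}\label{lem}
\textup{(i)} Uniformly for $n\ge1$ and for $(b,z)$ in a compact subset of $\{\re(b)>-1,\ \re(z)>0\}$,
\begin{equation}\label{bound}
h_b(nz)=O\left(\left|\sin\left(\tfrac{\pi b}{2}\right)\right|n^{-\re(b)-2}\right).
\end{equation}

\textup{(ii)} For $-1<b<0$ and $z\ge0$, with $h_b(0)=-1$,
\begin{equation}\label{fourier}
h_b(z)=\frac{\sin\left(\frac{\pi b}{2}\right)}{\pi}\int_{-\infty}^\infty\frac{|t|^{b+1}}{1+t^2}\,e^{izt}\,dt.
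\end{equation}
\end{lemma}

\begin{proof}
We claim that for $\re(b)>-1$ and $|\arg z|<\theta<\frac\pi2$,
\begin{equation}\label{wedge}
h_b(z)=\frac{1}{2\pi i}\int_{W_\theta}\frac{u^{b+1}+(-u)^{b+1}}{u^2-1}\,e^{zu}\,du.
\end{equation}
On the two rays $u=\pm ire^{\pm i\theta}$, $r>0$, the denominator is bounded away from $0$, and
\begin{equation}\label{rays}
u^{b+1}+(-u)^{b+1}=-2\sin\left(\tfrac{\pi b}{2}\right)\left(re^{\pm i\theta}\right)^{b+1},\qquad|e^{zu}|=e^{-r|z|\sin(\theta\pm\arg z)}.
\end{equation}
Since $0<\theta\pm\arg z<\pi$, the integral is holomorphic in $z$, so it suffices to prove \eqref{wedge} for $z>0$.

On $H_\theta$ we have $|u|\ge2$, so $u^{b+1}/(u^2-1)=\sum_{k\ge0}u^{b-1-2k}$, and dominated convergence allows us to apply \eqref{hankel} term by term. Moving the path from $H_\theta$ to $W_\theta$ crosses only the pole $u=1$. Thus
\begin{equation*}
\frac{1}{2\pi i}\int_{W_\theta}\frac{u^{b+1}e^{zu}}{u^2-1}\,du=\sum_{k=0}^\infty\frac{z^{2k-b}}{\Gamma(2k+1-b)}-\frac{e^z}{2}.
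\end{equation*}
In the sector to the left of $W_\theta$, the function $(-u)^{b+1}$ is holomorphic and $e^{zu}$ decays exponentially. The residue at $u=-1$ gives
\begin{equation*}
\frac{1}{2\pi i}\int_{W_\theta}\frac{(-u)^{b+1}e^{zu}}{u^2-1}\,du=-\frac{e^{-z}}{2}.
\end{equation*}
Adding the two evaluations proves \eqref{wedge}.

For (i), choose $\theta$ greater than every $|\arg z|$ on the compact set. By \eqref{wedge} and \eqref{rays}, there are constants $C,c>0$ such that
\begin{equation*}
|h_b(nz)|\le C\left|\sin\left(\tfrac{\pi b}{2}\right)\right|\int_0^\infty r^{\re(b)+1}e^{-cnr}\,dr,
\end{equation*}
which gives \eqref{bound}.

For (ii), take $z>0$ and let $\theta\to0$ in \eqref{wedge}. When $\theta\le\frac\pi4$ we have $\re(u^2)\le0$, so the integrand is bounded by $2r^{b+1}/\max(1,r^2)$, which is integrable because $b<0$. In the limit $u=it$, and \eqref{rays} gives \eqref{fourier}. The case $z=0$ follows by continuity.
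\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{master}}\label{proofs}

\begin{proof}[Proof of Theorem \textup{\ref{master}}]
Put $b=a+2m+2$ and $x=y/(2\pi)$, so that $\re(b)>-1$ and $\sin\left(\frac{\pi b}{2}\right)=(-1)^{m+1}\sin\left(\frac{\pi a}{2}\right)$. Writing $n=d\ell$ in \eqref{Sdef}, we have
\begin{equation}\label{Sdouble}
S_m(a,y)=x^{-1-a}\sum_{d=1}^\infty\sum_{\ell=1}^\infty d^a\,\frac{h_b(2\pi d\ell/x)}{\sin\left(\frac{\pi a}{2}\right)}.
\end{equation}
By \eqref{bound}, the singularities of the terms at even $a$ are removable, and the terms are locally uniformly $O(d^{-2m-4}\ell^{-\re(b)-2})$. So the series converges absolutely and locally uniformly, and $S_m$ is holomorphic for $\re(a)>-2m-3$, $\re(y)>0$. The other terms of \eqref{mastereq} are meromorphic in $a$ and holomorphic in $y$. By the identity theorem, we may assume that $y>0$ and that $a$ lies in \eqref{interval}, that is, $-1<b<0$.

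The function $f(t)=|t|^{b+1}/(1+t^2)$ is then even and continuous, with $f(0)=0$ and $f(t)=O(|t|^{b-1})$. By Lemma \ref{lem}, $\widehat f(z)=\pi h_b(|z|)/\sin\left(\frac{\pi b}{2}\right)=O(|z|^{-b-2})$. Both exponents are less than $-1$, so \eqref{poisson} applies and gives
\begin{equation}\label{onedim}
\frac{1}{\sin\left(\frac{\pi b}{2}\right)}\left(\sum_{\ell=1}^\infty h_b\left(\frac{2\pi\ell}{\lambda}\right)-\frac12\right)=\frac\lambda\pi\sum_{j=1}^\infty\frac{(j\lambda)^{b+1}}{1+j^2\lambda^2}\qquad(\lambda>0).
\end{equation}
Take $\lambda=x/d$, multiply by $(-1)^{m+1}x^{-1-a}d^a$, and sum over $d\ge1$. In view of \eqref{Sdouble}, this yields
\begin{equation}\label{double}
S_m(a,y)-\frac{x^{-1-a}\zeta(-a)}{2\sin\left(\frac{\pi a}{2}\right)}=\sum_{j=1}^\infty j^a\cdot\frac{jx}{\pi}\sum_{d=1}^\infty\frac{(-j^2x^2/d^2)^{m+1}}{d^2+j^2x^2}.
\end{equation}
We interchanged the two sums on the right, which is permitted because the terms are $O(j^{b-1}d^{-2m-2})$. Now insert the finite geometric expansion
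\begin{equation*}
\frac{(-v^2/d^2)^{m+1}}{d^2+v^2}=\frac{1}{d^2+v^2}-\sum_{k=0}^m\frac{(-1)^kv^{2k}}{d^{2k+2}}
\end{equation*}
with $v=jx$, and use \eqref{coth}. The right-hand side of \eqref{double} becomes
\begin{equation*}
\sum_{j=1}^\infty j^a\left\{\frac{1}{e^{jy}-1}+\frac12-\frac{1}{jy}-\frac1\pi\sum_{k=0}^m(-1)^k\zeta(2k+2)(jx)^{2k+1}\right\}.
\end{equation*}
Since $a+2m+1<-1$, each term may be summed over $j$ separately. By \eqref{lambert},
\begin{align}\label{final}
S_m(a,y)-\frac{x^{-1-a}\zeta(-a)}{2\sin\left(\frac{\pi a}{2}\right)}&=\sum_{n=1}^\infty\sigma_a(n)e^{-ny}+\frac{\zeta(-a)}{2}-\frac{\zeta(1-a)}{y}\nonumber\\
&\quad-\frac1\pi\sum_{k=0}^m(-1)^k\zeta(2k+2)\zeta(-a-1-2k)x^{2k+1}.
\end{align}
This is \eqref{mastereq}, because \eqref{fe} with $s=-a-1-2k$ says that
\begin{equation*}
-\frac{(-1)^k}{\pi}\zeta(-a-1-2k)x^{2k+1}=\frac{y(2\pi)^{-a-3}}{\sin\left(\frac{\pi a}{2}\right)}\,\frac{\zeta(a+2k+2)}{\Gamma(-a-1-2k)}\left(\frac{4\pi^2}{y}\right)^{-2k}.\qedhere
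\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
For $\re(a)>-1$, the series $\sum_{n\ge1}\sigma_a(n)n^{-a-2}$ converges absolutely and locally uniformly to $\zeta(a+2)\zeta(2)$. Hence \eqref{shift} and \eqref{Sdef} give
\begin{equation*}
S_{-1}(a,y)=S_0(a,y)-\frac{y(2\pi)^{-a-3}}{\sin\left(\frac{\pi a}{2}\right)}\,\frac{\zeta(a+2)\zeta(2)}{\Gamma(-a-1)}.
\end{equation*}
By Remark \ref{dictionary}, this says that the right-hand side of \eqref{maineq} equals that of \eqref{mastereq} with $m=0$. The left-hand sides are the same.
\end{proof}

\section{Concluding remarks and future directions}\label{cr}

Even the functional equation \eqref{fe} need not be assumed. It played no part in the derivation of \eqref{final}, which extends to $\re(a)>-2m-3$ once $\zeta(s)$ is known to be meromorphic. Subtract the case $m=0$ of \eqref{final} from the case $m=1$, use \eqref{shift}, and cancel $\zeta(4)$. For $\re(a)>-3$ one finds
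\begin{equation*}
\frac{\zeta(a+4)}{\Gamma(-a-3)}=2(2\pi)^{a+3}\sin\left(\frac{\pi a}{2}\right)\zeta(-a-3),
\end{equation*}
which is \eqref{fe} with $s=-a-3$.

It is natural to ask whether the generalization in \cite{bdg} has an equally short proof, with $|t|^{b+1}/(1+t^{2N})$ in place of $f(t)$. The same question arises for twists of \eqref{lambert} by Dirichlet characters, since \eqref{poisson} and \eqref{coth} both have character analogues. We have not worked out these extensions.

\end{document}
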